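\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theo}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sign Changes of H\"older Continuous Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
If a function oscillates like $|h|^{\alpha}$ at all scales, then at almost every point its increments are positive on a proportion of the scales between $(1-\alpha)/2$ and $(1+\alpha)/2$. These bounds are best possible, and come from a maximal inequality valid for arbitrary measurable functions. They also hold for every nondegenerate self-similar process with stationary increments, and the extremal processes are characterized in terms of inner functions.
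\end{abstract}

\section{Introduction}\label{s1}

Fix $0<\alpha<1$. We write $f\in\Lambda_\alpha(\R)$ when $\|f\|_\alpha=\sup|f(x)-f(y)|/|x-y|^\alpha$ is finite, and $f\in\Lambda^*_\alpha(\R)$ when in addition there is $c_0>0$ such that
\begin{equation}\label{e:star}
\osc_I f\ge c_0|I|^\alpha\quad\text{for every interval $I$ with $|I|\le1$.}
\end{equation}
The basic example is the Weierstrass function $\sum_{j\ge0} b^{-j\alpha}\cos(b^jx)$, $b>1$, studied by Hardy \cite{Ha}; see \cite[Section 3]{MN}. By the Denjoy--Young--Saks theorem \cite{S}, the difference quotients of such a function take both signs at almost every point. How often does each sign occur?

Llorente and Nicolau \cite{LN} measured these changes of sign by the integral of $h^{-\alpha}(f(x+h)-f(x-h))$ against $dh/h$, and proved that it obeys a Law of the Iterated Logarithm. Thus positive and negative increments balance when they are weighted by their size. This does not say how they compare in number, since a few large increments can offset many small ones. Here we count the signs themselves.

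Scales are measured by $dh/h$. The \emph{lower logarithmic density} of $A\subset(0,1)$ is
$$
\liminf_{\ep\to0}\frac1{\log(1/\ep)}\int_{A\cap(\ep,1)}\frac{dh}{h}.
$$
Let $\lambda_{x,\ep}$ be the distribution of $h^{-\alpha}(f(x+h)-f(x))$ when $h\in(\ep,1)$ is chosen with probability proportional to $dh/h$. A \emph{limit law} of $f$ at $x$ is a weak limit of $\lambda_{x,\ep}$ along a sequence $\ep\to0$. We also consider
\begin{equation}\label{e:S}
S_\ep(f)(x)=\frac12\int_\ep^1\bigl[\sgn(f(x+h)-f(x))-\sgn(f(x-h)-f(x))\bigr]\frac{dh}{h}.
\end{equation}
One has $|S_\ep(f)|\le\log(1/\ep)$, with equality if $f$ is strictly monotone. Let $M_s$ denote $s$-dimensional Hausdorff content. Our main result is the following.

\begin{theorem}\label{t1}
Let $0<\alpha<1$ and $f\in\Lambda_\alpha(\R)$.
\begin{enumerate}
\item[(a)] At almost every $x\in\R$, every limit law $\lambda$ of $f$ satisfies
\begin{equation}\label{e:main}
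|\lambda((0,\infty))-\lambda((-\infty,0))|\le\alpha\,\lambda(\R\setminus\{0\}).
\end{equation}
\item[(b)] If $f\in\Lambda_\alpha^*(\R)$, then at almost every $x$ both sets
$$
\{h\in(0,1):f(x+h)>f(x)\},\qquad\{h\in(0,1):f(x+h)<f(x)\}
$$
have lower logarithmic density at least $(1-\alpha)/2$. The same is true of the two signs of $f(x+h)-f(x-h)$.
\item[(c)] If $f\in\Lambda_\alpha^*(\R)$, there is $C=C(f)$ such that for $\alpha\le\beta<1$, $t>0$ and any interval $I$ of length $1$,
$$
M_{1+\alpha-\beta}\Bigl(\Bigl\{x\in I:\sup_{0<\ep<1}\bigl(|S_\ep(f)(x)|-\beta\log(1/\ep)\bigr)>t\Bigr\}\Bigr)\le Ce^{-t}.
$$
In particular, $|S_\ep(f)(x)|\le\alpha\log(1/\ep)+O(1)$ at almost every $x$.
\end{enumerate}
\end{theorem}

The bounds in (a) and (b) involve neither $\|f\|_\alpha$ nor $c_0$. In fact continuity is not the reason for them. Call $A\subset(-1,1)$ \emph{negligible} if $\int_{A\cap\{|h|>\ep\}}dh/|h|=o(\log(1/\ep))$. For measurable $f$ put
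\begin{align*}
\alpha_f(x)&=\inf\bigl\{a>0:\ \{h:|f(x+h)-f(x)|\le|h|^a\}\text{ is negligible}\bigr\},\\
\beta_f(x)&=\limsup_{\ep\to0}\frac{|S_\ep(f)(x)|}{\log(1/\ep)},
\end{align*}
with $\inf\emptyset=\infty$. The next result is a quantitative Denjoy--Young--Saks theorem.

\begin{theorem}\label{t2}
Let $f\colon\R\to\R$ be any measurable function.
\begin{enumerate}
\item[(a)] $\beta_f(x)\le\alpha_f(x)$ at almost every $x$.
\item[(b)] For $0\le\alpha<\beta\le1$, the set $\{x:\alpha_f(x)\le\alpha,\ \beta_f(x)\ge\beta\}$ has Hausdorff dimension at most $1+\alpha-\beta$.
\end{enumerate}
\end{theorem}

By an \emph{$\alpha$-process} we mean a jointly measurable real process $\{X(t)\}_{t\in\R}$, $X(0)=0$, which is self-similar of index $\alpha$ and has stationary increments. That is, $c^{-\alpha}X(c\,\cdot)$ and $X(a+\cdot)-X(a)$ have the same finite dimensional distributions as $X$ for all $c>0$, $a\in\R$. No moment, independence or path regularity is assumed.

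\begin{theorem}\label{t3}
Let $0<\alpha<1$ and let $X$ be an $\alpha$-process.
\begin{enumerate}
\item[(a)] $|\PP(X(1)>0)-\PP(X(1)<0)|\le\alpha\,\PP(X(1)\ne0)$.
\item[(b)] Among $\alpha$-processes with $X(1)\ne0$ almost surely, the possible values of $\PP(X(1)>0)$ are exactly the numbers in $[(1-\alpha)/2,(1+\alpha)/2]$.
\item[(c)] Suppose $X(1)\neq0$ almost surely. Then $\PP(X(1)>0)=(1+\alpha)/2$ if and only if, almost surely, $(X-i)/(X+i)$ agrees almost everywhere with the boundary values of an inner function of the upper half plane. This never happens when $X$ has continuous paths.
\end{enumerate}
\end{theorem}

All three theorems rest on one estimate. Let $T_\ep(x,u)$ be the integral \eqref{e:S} with $f(x)$ replaced by a level $u\in\R$. Let $\mathcal C_\eta(x,\ep)$ be the set of levels $u$ for which each of $\{f>u\}$ and $\{f<u\}$ fills at least a fraction $\eta$ of $(x-\ep,x+\ep)$. Then for any measurable $f$ with values in an interval $J$,
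\begin{equation}\label{e:HL}
\Bigl|\Bigl\{x\in[0,1]:\sup_{0<\ep<1}\int_{\mathcal C_\eta(x,\ep)}e^{|T_\ep(x,u)|}\,du>t\Bigr\}\Bigr|\le\frac{C|J|}{\eta t}.
\end{equation}
If $f$ is increasing, the integrand equals $1/\ep$ and \eqref{e:HL} is the Hardy--Littlewood maximal theorem for the measure $df$. For general $f$ it says that each scale of net monotonicity forces the oscillation to shrink as much as that of a linear function. We will show that the constants $\alpha$ and $(1-\alpha)/2$ and the dimension $1+\alpha-\beta$ in Theorems~\ref{t1} and~\ref{t2} cannot be improved.

The closest earlier result is due to Mozolyako and Nicolau \cite[Theorem 1]{MN}. They proved that for $f\in\Lambda_\alpha(\R)$ and almost every $x$, if the $\alpha$-divided differences exceed a positive constant on a set of positive upper logarithmic density, then they lie below a negative constant on another such set. Their lower bound degenerates when the divided differences are small compared with $\|f\|_\alpha$. They also showed that one cannot replace densities by upper and lower limits. Higher order versions of \cite{LN} are in \cite{CLN}. The marginal laws and the paths of $\alpha$-processes were studied in \cite{OV} and \cite{V}. For strictly stable L\'evy processes and $\alpha>1/2$, the range of $\PP(X(1)>0)$ is $[1-\alpha,\alpha]$ (see \cite{Zo}); we know of no earlier bound valid for all $\alpha$-processes.

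Our main tool is classical. It is the exponential representation of Pick functions \cite{AD}, which underlies the sharp estimates for conjugates of bounded functions due to Zygmund \cite{Zy} and to Stein and Weiss \cite{SW}. We apply it to all the level sets of $f$ at once and integrate over the level. The passage from processes to functions follows the idea of tangent distributions, as in M\"orters and Preiss \cite{MP}, Falconer \cite{F} and Hochman \cite{Ho}.

Section~\ref{s2} proves \eqref{e:HL}. Theorem~\ref{t2} and part (c) of Theorem~\ref{t1} are deduced in Section~\ref{s3}. Section~\ref{s4} treats $\alpha$-processes and gives an application to Birkhoff sums. In Section~\ref{s5} an average over scales completes the proof of Theorem~\ref{t1}. Section~\ref{s6} contains the examples, and Section~\ref{s7} a version in several variables. The letters $c$ and $C$ stand for positive constants that need not be the same at each appearance.

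\section{Level sets}\label{s2}

A \emph{Pick function} is an analytic function in the upper half plane with nonnegative imaginary part. Let $f\colon\R\to\R$ be measurable. For $u\in\R$ put $\xi_u=(1+\sgn(f-u))/2$ and
$$
L_u(z)=\int_\R\xi_u(t)\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)dt,\qquad F_u=e^{L_u}.
$$
Then $\re L_u(i)=0$, and
$$
\theta_u(x+iy):=\im L_u(x+iy)=\int_\R\xi_u(x+h)\frac{y}{h^2+y^2}\,dh\in[0,\pi].
$$
So $F_u$ is a Pick function. Note that $T_\ep(x,u)=\int_{\ep<|h|<1}\xi_u(x+h)\,dh/h$ and $S_\ep(f)(x)=T_\ep(x,f(x))$. We claim that
\begin{equation}\label{e:comp}
|\re L_u(x+i\ep)-T_\ep(x,u)|\le5,\qquad x\in[0,1],\ 0<\ep<1.
\end{equation}
Indeed, $\re L_u(x+i\ep)-\re L_u(x+i)$ is the integral of $\xi_u(x+h)$ against $h/(h^2+\ep^2)-h/(h^2+1)$. This kernel is within $4\log2$, in $L^1$, of $h^{-1}\mathbf 1_{\{\ep<|h|<1\}}$. Also $|\re L_u(x+i)|\le2|x|$, because $t/(1+t^2)$ has total variation $2$.

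\begin{proposition}\label{p:V}
Let $J$ be a bounded interval and $0<p\le1$. The function
$$
V_p(z)=\int_J\cosh\bigl(p\re L_u(z)\bigr)\cos\bigl(p(\theta_u(z)-\pi/2)\bigr)\,du
$$
is nonnegative and harmonic, and $V_p(i)\le|J|$. For $x\in[0,1]$ and $0<\ep<1$,
\begin{align}
\int_Je^{p|T_\ep(x,u)|}\,du&\le C(p)\,V_p(x+i\ep)\qquad\text{if }p<1,\label{e:Vp}\\
\int_{J\cap\mathcal C_\eta(x,\ep)}e^{|T_\ep(x,u)|}\,du&\le C\eta^{-1}V_1(x+i\ep).\label{e:V1}
\end{align}
\end{proposition}

\begin{proof}
The integrand is $\re\cosh(p(L_u-i\pi/2))$. It is nonnegative, harmonic, locally bounded uniformly in $u$, and at most $1$ at $z=i$. By \eqref{e:comp}, its first factor at $x+i\ep$ is at least $e^{p|T_\ep(x,u)|-5}/2$. The second factor is at least $\cos(p\pi/2)$, which gives \eqref{e:Vp}. For $p=1$ the second factor is $\sin\theta_u$. Since $\ep/(h^2+\ep^2)\ge1/(2\ep)$ for $|h|<\ep$, any $u\in\mathcal C_\eta(x,\ep)$ satisfies $\eta\le\theta_u(x+i\ep)\le\pi-\eta$. This gives \eqref{e:V1}.
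\end{proof}

The next lemma is standard. With $\gamma=0$, it turns \eqref{e:V1} into \eqref{e:HL}.

\begin{lemma}\label{l:max}
If $V\ge0$ is harmonic in the upper half plane, $0\le\gamma<1$ and $t>0$, then
$$
M_{1-\gamma}\Bigl(\Bigl\{x\in[0,1]:\sup_{0<y<1}y^\gamma V(x+iy)>t\Bigr\}\Bigr)\le CV(i)/t
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
We may assume $t\ge10V(i)$. By the Herglotz representation there is a positive measure $\sigma$ on $[-1,2]$, of mass at most $5V(i)$, such that
$$
V(x+iy)\le5V(i)+\int\frac{y\,d\sigma(s)}{(s-x)^2+y^2},\qquad x\in[0,1],\ 0<y<1.
$$
If $\sigma((x-r,x+r))\le tr^{1-\gamma}/10$ for all $r>0$, a dyadic decomposition bounds the integral by $ty^{-\gamma}/2$. So each point of our set is the center of an interval of radius $r$ and $\sigma$-measure greater than $tr^{1-\gamma}/10$. Vitali's covering lemma finishes the proof.
\end{proof}

\section{Counting signs}\label{s3}

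To replace the level $u$ by $f(x)$ we use the obvious inequality
\begin{equation}\label{e:level}
|T_\ep(x,u)-S_\ep(f)(x)|\le\int_{\ep<|h|<1}\mathbf 1_{\{|f(x+h)-f(x)|\le|u-f(x)|\}}\frac{dh}{|h|}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t2}]
Part (a) follows from (b) applied to rational $\alpha<\beta$. For (b) it is enough to consider points $x\in[0,1]$ with $|f(x)|\le R$. Let $J=[-R-1,R+1]$ and choose $a>\alpha$, $b<\beta$ and $0<p<1$ with $\gamma=pb-a>0$.

Suppose $\alpha_f(x)\le\alpha$ and $\beta_f(x)\ge\beta$. If $|u-f(x)|\le\ep^a$, the integrand in \eqref{e:level} vanishes outside the negligible set where $|f(x+h)-f(x)|\le|h|^a$. Hence $T_\ep(x,u)=S_\ep(f)(x)+o(\log(1/\ep))$, uniformly in these $u$. By \eqref{e:Vp},
$$
V_p(x+i\ep)\ge c\,\ep^a\exp\bigl(p|S_\ep(f)(x)|-o(\log(1/\ep))\bigr).
$$
Since $\beta_f(x)>b$, we get $\limsup_{\ep\to0}\ep^\gamma V_p(x+i\ep)=\infty$. By Lemma~\ref{l:max} such points form a set of $M_{1-\gamma}$ content zero. Now let $a\to\alpha$, $b\to\beta$ and $p\to1$.
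\end{proof}

For functions in $\Lambda^*_\alpha(\R)$ the error in \eqref{e:level} is bounded. In the rest of this section we normalize $\|f\|_\alpha=1$, so that $c_0\le1$ in \eqref{e:star}.

\begin{lemma}\label{l:small}
Let $f\in\Lambda^*_\alpha(\R)$. There are $C,\tau>0$ such that for all $x\in\R$, $0<r\le1$ and $\delta>0$,
$$
\int_{r/2<|h|<r}\mathbf 1_{\{|f(x+h)-f(x)|\le\delta\}}\frac{dh}{|h|}\le C(\delta/r^\alpha)^\tau.
$$
In particular $\alpha_f(x)\le\alpha$ for every $x$, and no limit law of $f$ has an atom at $0$.
\end{lemma}

\begin{proof}
Put $u=f(x)$ and fix an integer $N$ with $N^{-\alpha}\le c_0/4$. Any closed interval $I$ with $|I|\le1$ contains a point where $|f-u|\ge c_0|I|^\alpha/2$. If we divide $I$ into $N$ equal parts, then $|f-u|\ge c_0|I|^\alpha/4$ on one of them. Repeat this in each of the other parts. After $n$ steps we find that $|f-u|\ge c_0(N^{-n}|I|)^\alpha/4$ on $I$, outside a set of measure $(1-1/N)^n|I|$. Apply this to $[x+r/2,x+r]$ and $[x-r,x-r/2]$.
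\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(c)]
Take $I=[0,1]$ and $J=f([-1,2])$, so $|J|\le3$. Given $x\in I$ and $0<\ep<1$, choose $y_\pm\in[x-\ep/2,x+\ep/2]$ with $f(y_+)-f(y_-)\ge c_0\ep^\alpha$. Let $u$ lie in the middle third of $[f(y_-),f(y_+)]$ and put $\eta=(c_0/4)^{1/\alpha}$. Then $f>u$ within distance $\eta\ep$ of $y_+$, and $f<u$ within distance $\eta\ep$ of $y_-$. So $u\in\mathcal C_\eta(x,\ep)$.

Moreover $|u-f(x)|\le\ep^\alpha$. Summing Lemma~\ref{l:small} over $r=2^{-j}\ge\ep$, we see from \eqref{e:level} that $|T_\ep(x,u)-S_\ep(f)(x)|\le C$. Hence \eqref{e:V1} gives
$$
\ep^\alpha e^{|S_\ep(f)(x)|}\le CV_1(x+i\ep).
$$
It remains to apply Lemma~\ref{l:max} with $\gamma=\beta-\alpha$.
\end{proof}

\section{Stationary increments}\label{s4}

Let $X$ be an $\alpha$-process. We regard its paths as measurable functions modulo null sets; their law is determined by the finite dimensional distributions. Let $x$ be uniformly distributed in $[0,1]$ and independent of $X$. From now on ``almost surely'' refers to the pair $(X,x)$. Put
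$$
Y=X(x),\qquad X_n(t)=e^{n\alpha}\bigl(X(x+e^{-n}t)-Y\bigr),\qquad n\ge0.
$$
Then $\{X_n\}$ is a stationary sequence of random functions, each distributed as $X$. So any measurable functionals of $X_n$ form a jointly stationary sequence.

\subsection{The inequality}

\begin{proof}[Proof of Theorem~\ref{t3}(a)]
The difference $S_{e^{-n-1}}(X)(x)-S_{e^{-n}}(X)(x)$ is a bounded functional of $X_n$. Its mean is $\E\sgn X(1)$, because $X(-1)$ is distributed as $-X(1)$. By the ergodic theorem the limit
\begin{equation}\label{e:B}
B=\lim_{n\to\infty}n^{-1}S_{e^{-n}}(X)(x)
\end{equation}
exists almost surely, and $\E B=\E\sgn X(1)$. Likewise
$$
d_\eta=\lim_{n\to\infty}\frac1n\int_{e^{-n}<|h|<1}\mathbf 1_{\{0<|X(x+h)-Y|\le\eta|h|^\alpha\}}\frac{dh}{|h|}
$$
exists and has mean $2\PP(0<|X(1)|\le\eta)$. Hence $d_\eta$ decreases to $0$ almost surely as $\eta\to0$. It follows that $\{h:0<|X(x+h)-Y|\le|h|^a\}$ is negligible for every $a>\alpha$.

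Let $N$ be the event that the level set $\{X=Y\}$ has measure zero. On $N$ we have just shown that $\alpha_X(x)\le\alpha$, so $|B|\le\alpha$ almost surely by Theorem~\ref{t2}(a). A path has only countably many level sets of positive measure. So outside $N$, the point $x$ is almost surely a density point of $\{X=Y\}$, and then $B=0$. Thus
$$
|\E\sgn X(1)|\le\alpha\PP(N)\le\alpha\int_0^1\PP(X(x+h)\ne Y)\,dh=\alpha\PP(X(1)\ne0).\qedhere
$$
\end{proof}

\subsection{The extremal case}

We use two known results. The first is Doob's relative Fatou theorem \cite{D}: if $k$ and $\rho$ are positive harmonic functions in the half plane, then $k/\rho$ has a finite nontangential limit at almost every point for the representing measure of $\rho$. The second is Atkinson's recurrence theorem \cite{A}, applied to each ergodic component: if $(c_n,w_n)$ is a stationary sequence in $\R^2$, with $c_n$ bounded and $n^{-1}\sum_{j<n}c_j\to0$ almost surely, then almost surely there are infinitely many $n$ with $|\sum_{j<n}c_j|<1$ and $|w_n-w_0|<1$.

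\begin{proof}[Proof of Theorem~\ref{t3}(c)]
Since $X(1)\ne0$, almost surely all level sets of $X$ have measure zero. Let $F_u$ and $\theta_u$ be the functions of Section~\ref{s2} for $f=X$, and put $z_n=x+ie^{-n}$. By the previous proof, $\PP(X(1)>0)=(1+\alpha)/2$ if and only if $B=\alpha$ almost surely. By \eqref{e:comp},
\begin{equation}\label{e:BF}
B=\lim_{n\to\infty} n^{-1}\log|F_Y(z_n)|.
\end{equation}
The inner function condition says that $X$ is the boundary function of a Pick function $\Psi$.

Suppose first that this condition holds. Then $1/(u-\Psi)$ is a Pick function with the same argument as $F_u$, hence a positive multiple of $F_u$. The sequence $e^{n\alpha}|Y-\Psi(z_n)|$ is stationary and positive, so \eqref{e:BF} gives $B=\alpha$. If $X$ is also continuous, the representing measure of $\Psi$ vanishes and $X(t)=tX(1)$. For $\alpha<1$ this contradicts self-similarity.

Conversely, assume $B=\alpha$ almost surely. Let $\omega_z$ be harmonic measure at $z$, let $\nu_z$ be its image under $X$, and let $\Phi$ be the distribution function of $\nu_i$. It is continuous. Disintegrate $\omega_i=\int\mu_u\,d\nu_i(u)$, with $\mu_u$ carried by $\{X=u\}$, and put
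$$
\rho_u(z)=\int\frac{d\omega_z}{d\omega_i}\,d\mu_u,\qquad k_u=\im F_u.
$$
For $\nu_i$-almost every $u$ both functions are positive and harmonic, and $d\nu_z=\rho_u(z)\,d\nu_i(u)$. Note that $\theta_u(z)=\pi\nu_z((u,\infty))$, so $F_u(i)=-e^{-i\pi\Phi(u)}$. Put $U_n=(Y-e^{-n\alpha},Y+e^{-n\alpha})$. Differentiation of measures and Harnack's inequality show that almost surely
\begin{equation}\label{e:diff}
\frac{\rho_Y(z)}{\rho_Y(z')}=\lim_{n\to\infty}\frac{\nu_z(U_n)}{\nu_{z'}(U_n)}\qquad\text{for all }z,z'.
\end{equation}

\emph{Step 1: $k_u$ is proportional to $\rho_u$.} Consider
$$
a_n=\log\frac{k_Y(z_{n+1})}{k_Y(z_n)},\qquad b_n=\log\frac{\rho_Y(z_{n+1})}{\rho_Y(z_n)}.
$$
These are functionals of $X_n$, by \eqref{e:diff} and because $F_Y$ is determined by its argument up to a positive factor. By Harnack's inequality they are bounded by $1$. Let $\bar a$, $\bar b$ be their ergodic averages. Since $k_Y=|F_Y|\sin\theta_Y$ and $\sin\theta_Y(z_n)$ is stationary and positive, \eqref{e:BF} gives $\bar a=\alpha$.

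We claim that $\E b_0\le\alpha$. The variables $b_{j,m}=\log\bigl(\nu_{z_{j+1}}(U_{j+m})/\nu_{z_j}(U_{j+m})\bigr)$ are bounded by $1$, their law does not depend on $j$, and $b_{0,m}\to b_0$ by \eqref{e:diff}. So the mean of
$$
\frac1n\sum_{j<n}b_{j,n-j}=\frac1n\log\frac{\nu_{z_n}(U_n)}{\nu_{z_0}(U_n)}\le\frac1n\log\frac1{\nu_{z_0}(U_n)}
$$
tends to $\E b_0$. A measure on the line has positive lower derivative at almost all of its own points. Hence the right hand side has upper limit at most $\alpha$ almost surely, and Fatou's lemma proves the claim.

By Doob's theorem, $k_Y/\rho_Y$ almost surely has a finite nontangential limit at $x$. Thus $\sum_{j<n}(a_j-b_j)$ is bounded above and $\bar b\ge\alpha$. Together with the claim this gives $\bar b=\alpha=\bar a$. By Atkinson's theorem the sum does not tend to $-\infty$, so the nontangential limit is positive. Therefore, for each $w$ in the half plane,
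$$
\frac{(k_Y/\rho_Y)(x+e^{-n}w)}{(k_Y/\rho_Y)(z_n)}\longrightarrow1.
$$
This sequence is stationary, so it is identically $1$. We conclude that almost surely
\begin{equation}\label{e:prop}
\rho_u=\frac{\im F_u}{\sin\pi\Phi(u)}\qquad\text{for $\nu_i$-almost every }u.
\end{equation}

\emph{Step 2: $X$ is a monotone function of a Pick function.} The function $L_u$ depends only on $v=\Phi(u)$; write $L^v$ and $F^v=e^{L^v}$, for $0<v<1$. For $v<v'$,
$$
L^{v'}(z)-L^v(z)=-\pi\int_v^{v'}\frac{F^s(z)+\cos\pi s}{\sin\pi s}\,ds.
$$
Indeed, both sides are analytic, they have the same imaginary part by \eqref{e:prop}, and their real parts vanish at $i$. Hence $G=-1/F^v(z)$ solves the linear equation $G'=\pi(G\cos\pi v-1)/\sin\pi v$. Equivalently, $G/\sin\pi v-\cot\pi v$ does not depend on $v$. With the Pick function $\Psi=-1/F^{1/2}$ and $\kappa(u)=-\cot\pi\Phi(u)$, this reads
\begin{equation}\label{e:mob}
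F_u(z)=\frac1{\sin(\pi\Phi(u))\,(\kappa(u)-\Psi(z))}.
\end{equation}
On the real line $F_u$ is almost everywhere positive on $\{X<u\}$ and negative on $\{X>u\}$. Therefore $\Psi(t)=\kappa(X(t))$ for almost every $t$.

\emph{Step 3: removing $\kappa$.} At $\nu_i$-almost every point the derivative of $\Phi$ exists in $(0,\infty]$. So $\kappa'(Y)\in(0,\infty]$ exists almost surely. Let us see that it is finite. Let $q_n^\pm$ be the two quartiles of $\nu_{z_n}$ (the smallest ones, in case of ambiguity), and let $J_n$ be the smallest interval containing $q_n^\pm$ and $Y$. Taking arguments in \eqref{e:mob} gives $\kappa(q_n^\pm)=\re\Psi(z_n)\pm\im\Psi(z_n)$. Hence
$$
|\kappa(J_n)|\le4|\kappa(Y)-\Psi(z_n)|\le\frac4{\sin(\pi\Phi(Y))\,k_Y(z_n)}.
$$
Apply Atkinson's theorem to $c_n=a_n-\alpha$ and $w_n=\log(e^{n\alpha}|J_n|)$. Along a subsequence, $k_Y(z_n)$ is comparable to $e^{n\alpha}$ and $|J_n|$ to $e^{-n\alpha}$. So $|\kappa(J_n)|/|J_n|$ stays bounded along it, and $\kappa'(Y)<\infty$.

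Now consider the Pick functions $\Psi_n(z)=e^{n\alpha}(\Psi(x+e^{-n}z)-\kappa(Y))/\kappa'(Y)$. Since $\Psi=\kappa(X)$ on the line and $X_n(t)$ is tight, $\Psi_n(t)-X_n(t)\to0$ in probability for almost every $t$. If $\phi$ is in the Hardy space $H^1$, then $\int\phi\,(\Psi_n-i)/(\Psi_n+i)\,dt=0$. Therefore $\int\phi\,(X_n-i)/(X_n+i)\,dt\to0$ in probability. But $X_n$ is distributed as $X$, so $\int\phi\,(X-i)/(X+i)\,dt=0$ almost surely. Letting $\phi$ run through a countable dense set, we get $(X-i)/(X+i)\in H^\infty$. This function is unimodular on the line, so it is inner.
\end{proof}

Part (b) of Theorem~\ref{t3} is proved in Section~\ref{s6}.

\subsection{Birkhoff sums}

For random walks, the series below is a basic object of fluctuation theory \cite{Sp}. Its growth can be bounded without any independence.

\begin{corollary}\label{c:spitzer}
Let $Z_n$ be the partial sums of a stationary sequence of integer valued random variables. Let $0<\alpha<1$, and assume $n^{-a}Z_n\to0$ in probability for all $a>\alpha$. Then
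$$
\limsup_{N\to\infty}\frac1{\log N}\Bigl|\sum_{n=1}^N\frac{\PP(Z_n>0)-\PP(Z_n<0)}n\Bigr|\le\alpha,
$$
and equality can occur.
\end{corollary}

\begin{proof}
Extend $Z_n$ to $n\in\mathbb Z$ with stationary increments, and put $f(x)=Z_{\lfloor Nx\rfloor}$ and $\ep=1/N$. The sum equals $\E S_\ep(f)(x)+O(1)$, uniformly in $x$. Since $f$ is integer valued, $S_\ep(f)(x)$ is the average of $T_\ep(x,u)$ over $|u-f(x)|<1$.

Take $a>\alpha$, $p<1$ and $J=[-N^a-1,N^a+1]$. If $x\in[0,1]$ and $|f(x)|\le N^a$, Jensen's inequality and \eqref{e:Vp} give $e^{p|S_\ep(f)(x)|}\le CV_p(x+i\ep)$. By Lemma~\ref{l:max}, those of these points where $p|S_\ep(f)(x)|>a\log N+t$ have measure at most $Ce^{-t}$. Also $\PP(|f(x)|>N^a)\to0$ uniformly on $[0,1]$, and $|S_\ep(f)|\le\log N$. Hence $\E\int_0^1|S_\ep(f)|\,dx\le(a/p+o(1))\log N$, which proves the bound.

For equality take $Z_n=\lfloor X(n)+U\rfloor$, where $X$ is extremal in Theorem~\ref{t3}(b) and $U$ is independent and uniform in $[0,1)$. This sequence has stationary increments, and $n^{-\alpha}Z_n$ converges in law to $X(1)$.
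\end{proof}

\section{Averaging over scales}\label{s5}

We now show that a H\"older function, seen from a typical point at a random scale, looks like an $\alpha$-process. The dimension plays no role, so let $f\in\Lambda_\alpha(\R^d)$ with $\|f\|_\alpha\le1$. The set $\mathcal K$ of functions $g$ on $\R^d$ with $g(0)=0$ and $\|g\|_\alpha\le1$ is compact for locally uniform convergence. Put
$$
f_{x,r}(t)=\frac{f(x+rt)-f(x)}{r^\alpha}\in\mathcal K,\qquad P_{x,\ep}=\frac1{\log(1/\ep)}\int_\ep^1\delta_{f_{x,r}}\frac{dr}r.
$$

\begin{proposition}\label{p:tan}
For almost every $x\in\R^d$, every weak limit $P$ of $P_{x,\ep}$ as $\ep\to0$ is invariant under the maps $g\mapsto c^{-\alpha}g(c\,\cdot)$ and $g\mapsto g(a+\cdot)-g(a)$, for all $c>0$ and $a\in\R^d$.
\end{proposition}

\begin{proof}
The first map sends $f_{x,r}$ to $f_{x,cr}$, so $P$ is invariant under it for every $x$. The second sends $f_{x,r}$ to $f_{x+ra,r}$. By continuity and the Stone--Weierstrass theorem, it suffices to test invariance for $a\in\mathbb Q^d$ on the countably many functions $G(g)$ which are monomials in the values of $g$ at rational points. Fix $a$ and $G$, and put
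$$
D_k(x)=\int_{2^{-k-1}}^{2^{-k}}\bigl[G(f_{x+ra,r})-G(f_{x,r})\bigr]\frac{dr}r.
$$
We must show that $N^{-1}\sum_{k<N}D_k\to0$ almost everywhere, say on $[0,1]^d$.

Since $|f_{x,r}(t)-f_{x',r}(t)|\le2(|x-x'|/r)^\alpha$, we have $|D_k|\le C$ and $|D_k(x)-D_k(x')|\le C(2^k|x-x'|)^\alpha$. For a cube $Q$ of side $2^{-n}$, the symmetric difference of $Q$ and $Q+ra$ has measure at most $C2^nr|Q|$. So $|\int_QD_k|\le C2^{n-k}|Q|$. Given $j\le k$, split $[0,1]^d$ into cubes of side $2^{-n}$, $n=\lfloor(j+k)/2\rfloor$, and replace $D_j$ by a constant on each. This gives
$$
\Bigl|\int_{[0,1]^d}D_jD_k\,dx\Bigr|\le C2^{-\alpha(n-j)}+C2^{n-k}\le C2^{-\alpha(k-j)/2}.
$$
Hence $\int_{[0,1]^d}(\sum_{k<N}D_k)^2\,dx\le CN$, and the averages tend to $0$ almost everywhere along the squares $N=m^2$. Since the $D_k$ are bounded, they do so along all $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(a) and (b)]
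Assume $\|f\|_\alpha\le1$ and let $x$ be as in Proposition~\ref{p:tan}, with $d=1$. Any sequence $\ep\to0$ has a subsequence along which $P_{x,\ep}$ converges to some $P$. Under $P$ the function $g$ is an $\alpha$-process, and along the subsequence $\lambda_{x,\ep}$ converges to the law $\lambda$ of $g(1)$. So (a) follows from Theorem~\ref{t3}(a).

If $f\in\Lambda^*_\alpha(\R)$, then $\lambda(\{0\})=0$ by Lemma~\ref{l:small}. Hence both open half lines have $\lambda$-measure at least $(1-\alpha)/2$. Starting from a sequence that realizes one of the lower densities in (b), we obtain the first assertion of (b). Finally,
$$
\frac{f(x+h)-f(x-h)}{(2h)^\alpha}=2^{-\alpha}\bigl(f_{x,h}(1)-f_{x,h}(-1)\bigr),
$$
and under $P$ the variable $2^{-\alpha}(g(1)-g(-1))$ also has law $\lambda$. So the same argument applies to symmetric differences.
\end{proof}

\section{Sharpness}\label{s6}

\subsection{H\"older functions}

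The next result shows that the constants in Theorem~\ref{t1} are best possible. Since $\alpha_f\le\alpha$ everywhere for $f\in\Lambda_\alpha^*(\R)$, it also shows that Theorem~\ref{t2} is sharp for $0<\alpha<1$.

\begin{proposition}\label{p:sharp}
Given $0<\alpha<1$ and $\eta>0$, there is $f\in\Lambda^*_\alpha(\R)$ such that $\underline\beta(x)=\liminf_{\ep\to0}S_\ep(f)(x)/\log(1/\ep)$ has the following properties.
\begin{enumerate}
\item[(a)] At almost every $x$ one has $\underline\beta(x)\ge\alpha-\eta$, and every limit law satisfies $\lambda((0,\infty))\ge(1+\alpha-\eta)/2$.
\item[(b)] For every $\beta\in[\alpha,1]$, the set $\{\underline\beta\ge\beta-\eta\}$ has Hausdorff dimension at least $1+\alpha-\beta-\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $\alpha$. Let $m$ be a large integer, $\ell=\lceil(20m)^{1/\alpha}/m\rceil$ and $b=m\ell$. Then $20m\le b^\alpha\le40m$, and $\ell$ is large. Let $\varphi$ be continuous, $1$-periodic and linear on each $I_j=[j/b,(j+1)/b]$, with $\varphi(0)=0$. For $0\le j\le b-2$, let its slope $\varphi'_j$ on $I_j$ be $1+\ell$ if $j\equiv0,1,2\pmod\ell$, and $1$ otherwise. Then $0\le\varphi\le4$ and $\varphi'_{b-1}\ge-4b$. Define
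$$
f(x)=\sum_{k\ge0}b^{-k\alpha}\varphi(b^kx).
$$
As $\varphi$ is bounded and Lipschitz, $f\in\Lambda_\alpha(\R)$. Also $0\le f\le5$.

For $x\in[0,1)$ let $t_k$ be the fractional part of $b^kx$ and $j_k=\lfloor bt_k\rfloor$. Parametrize the $b$-adic interval of length $b^{-k}$ containing $x$ by $t\in[0,1]$. On it, $b^{k\alpha}f$ differs by a constant from
\begin{equation}\label{e:cell}
A_kt+f(t)=A_kt+\varphi(t)+b^{-\alpha}f(bt),\qquad A_k=\sum_{n=1}^kb^{-n(1-\alpha)}\varphi'_{j_{k-n}}.
\end{equation}
Since $f$ is not affine on $[0,1]$, the oscillation of \eqref{e:cell} is bounded below independently of $A_k$. So $f\in\Lambda^*_\alpha(\R)$. Put $r=\lceil2/(1-\alpha)\rceil$. If $k\ge1$ and none of the $r$ digits preceding $j_k$ equals $b-1$, then $A_k\ge b^{\alpha-1}(1-8b^{1-r(1-\alpha)})\ge0$.

Let $s_k=S_{b^{-k-1}}(f)(x)-S_{b^{-k}}(f)(x)$ and $d_k=\min(t_k,1-1/b-t_k)$. Always $|s_k|\le\log b$. We claim that if $A_k\ge0$ and $d_k\ge1/m$, then
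\begin{align}
s_k&\ge\log m-2\log(1/d_k)-2,\label{e:s1}\\
s_k&\ge\log b-2\log(1/d_k)\qquad\text{if also }j_k\equiv1\pmod\ell.\label{e:s2}
\end{align}
In the variable $t$, the integral $s_k$ runs over $1/b<h<1$. The range $h>d_k$ contributes at least $-\log(1/d_k)$. For $|h|\le d_k$, the increment of \eqref{e:cell} from $t_k$ to $t_k+h$ is the sum of two terms. The first is the increment of $A_kt+\varphi(t)$, which has the sign of $h$ and modulus at least $|h|$. The second is
$$
q(h)=b^{-\alpha}\bigl(f(bt_k+bh)-f(bt_k)\bigr),
$$
which has period $1/b$ and satisfies $|q|\le1/(4m)$. So the range $1/m<h<d_k$ contributes $\log(md_k)$. On $1/b<h<1/m$ the integrand is at least $(\sgn q(h)-\sgn q(-h))/(2h)$. The numerator has period $1/b$ and mean zero, so an integration by parts shows that this range contributes at least $-2$. This proves \eqref{e:s1}. If $j_k\equiv1\pmod\ell$, then $\varphi$ has slope $1+\ell$ on $[t_k-1/b,t_k+1/b]$. The first term then has modulus greater than $1/m$ for all $1/b\le|h|\le d_k$, and \eqref{e:s2} follows.

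For almost every $x$ we apply the ergodic theorem to $t_k$. The indices with $A_k<0$ or $d_k<1/m$ have upper frequency at most $r/b+3/m$, and the average of $\mathbf 1_{\{d_k\ge1/m\}}\log(1/d_k)$ tends to a limit at most $C$. So \eqref{e:s1} gives $\underline\beta(x)\ge\alpha-C/\log b$, and we take $m$ large. Now suppose that $P_{x,\ep}\to P$ along a sequence, with $x$ as in Proposition~\ref{p:tan} and $f$ normalized. Under $P$ both $g(1)$ and $-g(-1)$ have law $\lambda$, and $\lambda(\{0\})=0$. Hence $S_\ep(f)(x)/\log(1/\ep)\to2\lambda((0,\infty))-1$ along the sequence. This proves (a).

For (b), write $\beta=\alpha+\vartheta(1-\alpha)$ and fix a set $K$ of indices of density $\vartheta$. Let $E$ be the set of $x$ with $b/4\le j_k<3b/4$ for all $k$, and $j_k\equiv1\pmod\ell$ for $k\in K$. On $E$ we have $A_k\ge0$ and $d_k\ge1/5$, so \eqref{e:s1} and \eqref{e:s2} give $\underline\beta\ge\beta-C/\log b$. There are at least $m/3$ admissible digits for $k\in K$, and at least $b/3$ for the other $k$. Choosing the digits independently and uniformly, the mass distribution principle gives
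$$
\dim E\ge\frac{\vartheta\log(m/3)+(1-\vartheta)\log(b/3)}{\log b}\ge1+\alpha-\beta-\frac C{\log b}.\qedhere
$$
\end{proof}

\subsection{Processes}

\begin{proof}[Proof of Theorem~\ref{t3}(b)]
By part (a) no value outside the interval occurs. Let $a=1/(1+\alpha)\in(1/2,1)$. Let $W$ be a strictly $a$-stable random measure on $\R$ with Lebesgue control measure and constant skewness $\vartheta\in[-1,1]$. Put
$$
X(t)=\int_\R\Bigl(\frac1{s-t}-\frac1s\Bigr)W(ds).
$$
The kernel is in $L^a$ because $1/2<a<1$. This is a linear fractional stable motion \cite[Chapter 7]{ST}. A change of variables shows that it has stationary increments and is self-similar of index $1/a-1=\alpha$. It is stochastically continuous, so it has a measurable version.

The variable $X(1)$ is strictly stable with skewness $\vartheta(K_+-K_-)/(K_++K_-)$, where $K_\pm$ are the integrals of the $a$-th powers of the positive and negative parts of $1/(s(s-1))$; see \cite[Chapter 3]{ST}. These are Beta integrals:
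$$
K_+=\frac{2\Gamma(1-a)\Gamma(2a-1)}{\Gamma(a)},\qquad K_-=\frac{\Gamma(1-a)^2}{\Gamma(2-2a)}.
$$
The reflection formula gives $K_+/K_-=-1/\cos\pi a$, so the skewness is $\vartheta\cot^2(\pi a/2)$. A strictly $a$-stable variable of skewness $\vartheta'$ is positive with probability $\frac12+\frac1{\pi a}\arctan(\vartheta'\tan(\pi a/2))$; see \cite{Zo}. Hence
$$
\PP(X(1)>0)=\frac12+\frac1{\pi a}\arctan\bigl(\vartheta\cot(\pi a/2)\bigr).
$$
For $\vartheta=\pm1$ this equals $\frac12\pm\frac{1-a}{2a}=(1\pm\alpha)/2$. The intermediate values are taken by continuity.
\end{proof}

\section{Higher dimensions}\label{s7}

In several variables, Fubini's theorem would give \eqref{e:main} in each fixed direction, outside a null set depending on the direction. In fact one null set serves for all directions.

\begin{theo}
Let $0<\alpha<1$ and $f\in\Lambda_\alpha(\R^d)$. For almost every $x\in\R^d$ and every unit vector $e$, all limit laws at $0$ of the function $t\mapsto f(x+te)$ satisfy \eqref{e:main}.
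\end{theo}

\begin{proof}
Normalize $\|f\|_\alpha\le1$ and let $x$ be as in Proposition~\ref{p:tan}. Any such limit law is the law of $g(e)$ under some weak limit $P$ of $P_{x,\ep}$. Under $P$, the function $t\mapsto g(te)$ is an $\alpha$-process, and Theorem~\ref{t3}(a) applies.
\end{proof}

\end{document}
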